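# Chaos can act as an optimal decoherence suppressor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang *et al.* found numerically that a chaotic oscillator can lengthen the decoherence time of a qubit about a hundredfold. Their gain is capped by the dephasing that the oscillator itself causes. We remove this cap and find the best protection attainable when the environment is unknown. For a control of root-mean-square strength $\Omega$ and a bath coupling of norm at most $g$, the least worst-case error after a time $T$ is $\pi g^2T/(\sqrt3\,\Omega)$, to leading order throughout $1/\Omega\ll T\ll\Omega/g^2$. The lower bound covers all classical control fields on a qubit and all controllers that leave a code space undisturbed. A piecewise linear chaotic map attains it, for every bath Hamiltonian and bath state. More generally, storage times grow as $g^{-2}$ for a broad class of chaotic setups, but only as $g^{-1}$ for periodic signals.

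*Introduction.—* The noise acting on a solid-state qubit is non-Markovian, and its spectrum is often unknown or drifting. It is therefore useful to know how much protection a control of given power can guarantee, whatever the spectrum.

Dynamical decoupling [1] and frequency modulation [2] reduce the overlap between the spectra of the qubit and the bath. For a known bath, the modulation can be optimized at fixed energy in second-order theory [3]. Periodic modulation can spread defect resonances [4], and added noise can also slow decoherence [5]. Zhang *et al.* [6] proposed generating the modulation with a chaotic Duffing oscillator. Their simulations give the same residual rate, 5.4 kHz, for four different baths, and they attribute this floor to the Loschmidt-echo decay caused by the oscillator.

The closest rigorous result is due to Viola and Knill [7]. A random control frame that is tracked, and that decorrelates in a time $\Delta t$, gives an error $O(g^2T\Delta t)$ for any bath. Wang [8] recently extended bounds of this type to continuous random controls and multi-time experiments. Lower bounds are known for pulses with a minimum spacing in a given dephasing bath [9]. To our knowledge, the best bath-independent guarantee at fixed power has not been determined.

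In this Letter we show that it is the error rate

$$\Gamma_*=\frac{\pi g^2}{\sqrt3\,\Omega},\tag{1}$$

and that chaos attains it. There are three steps. (1) We store the qubit in a subspace that the chaotic setup cannot disturb, and bound the error to all orders in $g$. (2) We exhibit one bath against which no control of strength $\Omega$ does better than $\Gamma_*$. (3) We construct a chaotic signal that reaches $\Gamma_*$ for all baths.

The codes that we use are known decoherence-free subspaces [10,11]. Confining a system to a subspace by noise or measurement is also a known idea [12]. Our estimate of the Dyson series is in the spirit of Ref. [7].

*Suppression of arbitrary noise by a chaotic setup.—* Consider $n$ blocks of qubits. Block $j$ stores its logical state in the kernel of a Hermitian operator $Q_j$ and is attached to its own setup:

$$H=H_S(t)+H_B(t)+\sum_{j=1}^n\big[H_{D,j}(t)+Q_j\,\delta_j+V_j(t)\big].\tag{2}$$

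Here $H_S$ acts on the qubits and commutes with every $Q_j$, so it may run a logical computation. The bath Hamiltonian $H_B$ is arbitrary. The signal $\delta_j$ is a Hermitian operator of the setup, whose Hamiltonian $H_{D,j}$ includes any reservoir that damps it. For a classical setup the $\delta_j(t)$ commute, and expectation values are averages over initial conditions.

The coupling $V_j$ acts on block $j$ and the bath. We assume that $\|V_j(t)\|\le g$ and that $V_j$ maps the kernel of $Q_j$ into the eigenspaces $Q_j=\pm1$. Two codes satisfy this assumption:

- *Dual-rail code.* Take $Q=(\sigma_z^{(1)}+\sigma_z^{(2)})/2$, with kernel spanned by $|01\rangle$ and $|10\rangle$. Any transverse single-qubit noise is allowed.
- *Singlet code* [11]. Take $Q$ to be half the squared total spin of four qubits, with eigenvalues $0,1,3$. Any single-qubit noise is allowed, including dephasing.

The qubits start in a code state, possibly entangled with a reference, and the bath starts in an arbitrary state. The error $\epsilon(T)$ is one minus the probability of finding the qubits and reference in their ideal state at time $T$. Since $Q_j$ vanishes on the code, the setups alone cause no error.

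The setups are independent copies in a stationary state $\chi$. A periodically driven setup is made stationary by averaging over the phase of its drive. Let $I_1,\dots,I_k$ be disjoint, possibly adjacent, time intervals. Let $q(t)$ equal a nonzero eigenvalue of $Q$ on each of them and vanish elsewhere. Our only assumption on the setup is that its multi-time Loschmidt echo decays:

$$C[q]=\langle\chi|\mathcal Te^{-i\int q(t)\delta(t)dt}|\chi\rangle,\qquad |C[q]|\le\prod_{a=1}^k\varphi(|I_a|),\tag{3}$$

for some integrable function $\varphi$. We verify this below for three kinds of setup.

Put $\ell=r\int_0^\infty\varphi\,dt$, where $r$ is the number of distinct nonzero eigenvalues of $Q$. For a single interval of length $t$, write the echo as $f_q(t)=\int S_q(\omega)e^{-i\omega t}d\omega$. Let $s$ be the maximum of $S_{\pm1}(\omega)$.

**Theorem 1.** *Suppose that Eq. (3) holds and $g\ell<1$, and put $x=g^2\ell T/(1-g\ell)$. For every bath, input and time $T$,*

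$$\epsilon(T)\le2\pi s\,ng^2T+2nx\,(g\ell+nx).\tag{4}$$

*Proof.* Go to the interaction picture of $H_S+H_B+\sum_jH_{D,j}$. Each $V_j(t)$ keeps its norm and its selection rule, and it commutes with $Q_k$ for $k\ne j$. Let $\Psi$ be the purified initial state of the qubits and bath. Let $m$ be the amplitude for the whole system, setups included, to be in its initial state at time $T$. Then

$$\epsilon\le1-|m|^2\le2(1-\mathrm{Re}\,m).$$

Expand $m$ in the couplings $V_j$, and insert the spectral projectors of the $Q_j$ between successive factors. A term of order $k$ is a matrix element of modulus at most $g^k$, multiplied by $\prod_jC[q_j]$. The history $q_j(t)$ starts and ends at zero, and it can change only when $V_j$ acts.

Since $V_j$ has no matrix elements within the code, each history consists of *excursions* out of the code and back. An excursion made of $k$ intervals contains $k+1$ couplings. Summing over its eigenvalues and integrating over its durations gives at most $g^{k+1}\ell^k$, by Eq. (3). The sum over $k\ge1$ is $x/T$.

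The ordered starting times of $N$ excursions in one block occupy a volume at most $T^N/N!$. Summing over the interleavings of different blocks makes these bounds multiply. Hence the terms with $N$ excursions in total contribute at most $(nx)^N/N!$.

Let $m_2$ be the second-order term, which consists of one excursion with $k=1$. Removing it from the count gives

$$|m-1-m_2|\le e^{nx}-1-ng^2\ell T.\tag{5}$$

For $nx\le1$ the right side is at most $(nx)^2+nx\,g\ell$. For $nx>1$, Eq. (4) is trivial.

Finally, let $v_{jq}(t)$ be the component of $V_j(t)\Psi$ with $Q_j=q$. By Parseval's identity,

$$-2\,\mathrm{Re}\,m_2=\sum_{j}\sum_{q=\pm1}\int d\omega\,S_q(\omega)\Big\|\int_0^Te^{i\omega t}v_{jq}(t)\,dt\Big\|^2\le2\pi s\,ng^2T.\tag{6}$$

Equations (5) and (6) give Eq. (4). ∎

For an unencoded qubit, the same echo $f_q(t)$ that broadens the spectrum in Eq. (6) also multiplies the coherence. This is the additional decoherence identified in Ref. [6]. With the code, the echo acts only on the error states, so its decay is what protects the qubit.

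Theorem 1 with $n=1$ also holds for an unencoded qubit under transverse noise, provided that the signal is classical and its phase $\theta(t)=\int_0^t\delta\,dt'$ is recorded and undone. Here Eq. (3) is needed for $q=\pm1$. In the frame that follows $\theta$, the coupling is $e^{i\theta}V_++e^{-i\theta}V_-$, where $V_\pm$ raise and lower the qubit.

At order $k$ these factors must alternate. This leaves two matrix elements whose moduli sum to at most $g^k$. Each multiplies an echo with $\lceil k/2\rceil$ intervals, the first of which starts at $t=0$ when $k$ is odd. The first-order term is imaginary, and the second obeys Eq. (6). With $z=g^2\ell T$, the orders $2N$ and $2N+1$ are bounded by $z^N/N!$ and $g\ell z^N/N!$. The remainder is thus at most $e^z-1-z+g\ell(e^z-1)$. This is within the bound (5), because $x\ge z(1+g\ell)$.

*The limit for all controls.—* We now allow any Hamiltonian $H_c(t)$ acting on the qubits and a controller. The controller may be classical, random or quantum, and its own Hamiltonian is unrestricted. We take $n=1$ and work in the frame where $H_S=0$.

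Let $U_c(t)$ be the evolution without the bath, and let $\Xi$ be the purified initial state of the qubits and controller. Let $E$ be $\sigma_x$ on one qubit, and put $E(t)=U_c^\dagger EU_c$ and $w(t)=E(t)\Xi$. The control has *strength* at most $\Omega$ if

$$\frac1T\int_0^T\|\dot w\|^2dt=\frac1T\int_0^T\big\|[H_c,E]\,U_c\Xi\big\|^2dt\le\Omega^2.\tag{7}$$

For $H_c=Q\delta$, this says that $\langle\delta^2\rangle\le\Omega^2$. For a field $H_c=\mathbf h\cdot\boldsymbol\sigma/2$, it holds whenever the mean of $|\mathbf h|^2$ is at most $\Omega^2$.

Let $\Pi$ be the projector onto the ideal output, in the interaction picture of $U_c$. We consider controls that suppress errors but do not correct them, in the sense that $\Pi w(t)=0$ for all $t$. Two broad classes have this property.

(a) One qubit is driven by arbitrary classical fields, whose net rotation is undone at the end. We take the input to be maximally entangled with a reference; then $\Pi w=0$ because $E(t)$ is traceless. This class contains all deterministic and random decoupling with finite pulses.

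(b) Either code is used, with any $H_c$ that vanishes on the code space. Then $\Pi w=0$ because $E$ leads out of the code and $U_c$ preserves its complement. This class contains energy penalties and the scheme of Eq. (2).

**Theorem 2.** *Put $W=\sqrt3\,\Omega$, so that $\Gamma_*=\pi g^2/W$. There is a bath with coupling norm $g$, depending only on $g$ and $\Omega$, for which every such control of strength at most $\Omega$ has*

$$\sqrt{\epsilon(T)}\ge\sqrt{\Gamma_*T}\,\Big[1-\sqrt{\tfrac{3}{2WT}}-\Gamma_*T\Big].\tag{8}$$

*Proof.* Give the bath an initial state $|0\rangle$ of zero energy and a band of states $|\omega\rangle$ with $|\omega|\le W$. Take

$$V=E\otimes\int d\omega\sqrt{J(\omega)}\,\big(|\omega\rangle\langle0|+|0\rangle\langle\omega|\big),\qquad J(\omega)=\frac{3g^2}{4W^3}(W^2-\omega^2).$$

Set $J=0$ outside the band. Since $\int J\,d\omega=g^2$, we have $\|V\|=g$. For a vector-valued function $u(t)$, define the seminorm

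$$\mathcal N(u)^2=\int d\omega\,J(\omega)\Big\|\int e^{i\omega t}u(t)\,dt\Big\|^2.$$

For all real $\omega$, $J$ lies below its peak value and above the continued parabola. Parseval's identity therefore gives

$$\frac{3\Gamma_*}{2W^2}\int\big(W^2\|u\|^2-\|\dot u\|^2\big)dt\le\mathcal N(u)^2\le\frac{3\Gamma_*}{2}\int\|u\|^2dt,\tag{9}$$

where the left inequality requires $u$ to be absolutely continuous.

Extend $w$ beyond $[0,T]$ by the tails $w(0)e^{Wt}$ and $w(T)e^{-W(t-T)}$. The tails contribute nothing to the left side of Eq. (9). Since $\|w\|=1$ on $[0,T]$, Eq. (7) shows that the extended function has

$$\mathcal N^2\ge\frac{3\Gamma_*}{2W^2}(W^2-\Omega^2)T=\Gamma_*T.$$

The tails alone have $\mathcal N^2\le3\Gamma_*/2W$. Hence, for $w$ restricted to $[0,T]$,

$$\mathcal N(w)\ge\sqrt{\Gamma_*T}-\sqrt{3\Gamma_*/2W}.\tag{10}$$

It remains to control the higher orders. Write the exact interaction-picture state as $c(t)|0\rangle+\int b_\omega(t)|\omega\rangle d\omega$. The Schrödinger equation gives

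$$b_\omega(T)=-i\sqrt J\int_0^Te^{i\omega t}E(t)c(t)\,dt,\qquad\dot c=-\int_0^tK(t-t')E(t)E(t')c(t')\,dt',$$

where $K(t)=3g^2(\sin z-z\cos z)/z^3$ with $z=Wt$.

We have $|K|\le g^2$ everywhere, and $|K|\le3\sqrt5\,g^2/(2z^2)$ for $z\ge2$. Thus $\int_0^\infty|K|\,dt\le4g^2/W$, and so $\|c(t)-\Xi\|\le4\Gamma_*t/\pi$. By the right side of Eq. (9), the function $u=(1-\Pi)E(t)[c(t)-\Xi]$ on $[0,T]$ satisfies

$$\mathcal N(u)^2\le\frac{8}{\pi^2}(\Gamma_*T)^3\le(\Gamma_*T)^3.$$

Since $\Pi w=0$, we have $\epsilon\ge\int\|(1-\Pi)b_\omega(T)\|^2d\omega=\mathcal N(w+u)^2$. The triangle inequality and Eq. (10) now give Eq. (8). ∎

The parabola is suggested by the classical fact that, at fixed variance, the uniform density has the lowest peak.

Regular signals fall far short of this limit. If $\delta(t)$ is periodic or a finite sum of sinusoids, the spectrum of $e^{-i\theta(t)}$ contains a line of some weight $p>0$. Couple one two-level fluctuator, resonant with that line, with strength $g$. The first-order error amplitude has norm at least $\sqrt p\,gT$. The higher orders that excite the fluctuator sum to at most $\sinh gT-gT$, which is below $(gT)^3/5$ for $gT\le1$. Therefore

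$$\epsilon(T)\ge\tfrac{16}{25}\,p\,g^2T^2\qquad\text{for }gT\le p^{1/4}.\tag{11}$$

At a fixed small error and as $g\to0$, a given regular signal thus stores the qubit for a time $O(g^{-1})$. A given setup obeying Eq. (3) stores it for a time of order $g^{-2}$.

*Chaotic signals that reach the limit.—* Let $M$ be even. Iterate the map $y\mapsto My \bmod 1$ once per period $\tau$, and read the signal from the leading digit:

$$\delta=\frac{2W}{M}\Big(\lfloor My\rfloor-\frac{M-1}2\Big),\qquad\tau=\frac{\pi M}{2W}.\tag{12}$$

The Lyapunov exponent is $(\ln M)/\tau$. Under the invariant uniform measure, successive digits are independent and uniform, so the map generates the frequency hopping familiar from radio communication. The power is $\langle\delta^2\rangle=W^2(1-M^{-2})/3\le\Omega^2$.

**Theorem 3.** *For either code, or for one qubit under transverse noise with its phase undone, let $4\pi Mg\le W$. Then for every bath and input, the signal (12) gives*

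$$\epsilon(T)\le\Gamma_*T\Big[1+\frac{(1+\ln M)^2}{M}+16M^2\Big(\frac{\pi g}{W}+2\Gamma_*T\Big)\Big].\tag{13}$$

*Let $\epsilon_*(T)$ be the infimum, over controls of strength at most $\Omega$ in the corresponding class (a) or (b), of the supremum of $\epsilon(T)$ over baths and inputs. Then*

$$\epsilon_*(T)=\frac{\pi g^2T}{\sqrt3\,\Omega}\,[1+o(1)]\qquad\text{as }\Omega T\to\infty\text{ and }g^2T/\Omega\to0.\tag{14}$$

*Proof.* The average over one digit is

$$D(t)=\langle e^{-i\delta t}\rangle=\frac{\sin Wt}{M\sin(Wt/M)}.$$

It vanishes at $t=q\tau$ for every odd $q$, and all nonzero eigenvalues of our operators $Q$ are odd. An interval of length at least $2\tau$ contains a whole period. The digit of that period is independent of the others, so it makes $C[q]$ vanish. Thus Eq. (3) holds with $\varphi$ the indicator function of $[0,2\tau]$, and $\ell=2r\tau\le2\pi M/W$.

To bound $s$, let $A_b$ be the integral of $e^{i\omega t\mp i\theta(t)}$ over period $b$. Then

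$$2\pi S_{\pm1}(\omega)=\lim_{N\to\infty}\frac1{N\tau}\Big\langle\Big|\sum_{b=1}^NA_b\Big|^2\Big\rangle.$$

The $M$ functions $e^{-i\delta t}$ are orthogonal on $[0,2\tau]$, so Bessel's inequality gives $\langle|A_b|^2\rangle\le2\tau^2/M=\pi\tau/W$. Adjacent periods satisfy $|\langle A_b^*A_{b+1}\rangle|\le\lambda^2$, where $\lambda=\int_0^\tau|D|\,dt$. More distant periods are uncorrelated, because $D(\tau)=0$.

On $[0,\tau]$ we have $|D(t)|\le\min(1,\pi/2Wt)$, so $\lambda\le(\pi/2W)(1+\ln M)$. It follows that

$$2\pi s\le\frac\pi W+\frac{2\lambda^2}\tau\le\frac\pi W\Big[1+\frac{(1+\ln M)^2}M\Big].\tag{15}$$

The hypothesis gives $g\ell\le1/2$ and $x\le4M\Gamma_*T$. Substituting in Eq. (4) yields Eq. (13).

In the limit of Eq. (14), $(g/W)^2=\Gamma_*T/(\pi WT)\to0$. Hence $\eta=g/W+\Gamma_*T\to0$. Choosing $M$ of order $\eta^{-1/3}$ makes the bracket in Eq. (13) tend to one. Theorem 2 gives the matching lower bound. ∎

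Even the doubling map is close to optimal. For $M=2$, take $W=2\Omega$ in Eq. (12), so that $\delta=\pm\Omega$ and $\lambda=1/\Omega$. The first inequality of Eq. (15) gives $2\pi s\le2.85/\Omega$, compared with the optimum $\pi/(\sqrt3\,\Omega)\approx1.81/\Omega$.

For comparison, the explicit bound in the appendix of Ref. [7] has leading term $4g^2T\Delta t$. The root-mean-square angle of a uniformly random qubit rotation is $(\pi^2/3+2)^{1/2}\approx2.3$, so decorrelating such a frame requires $\Omega\Delta t\gtrsim2.3$. At equal power, that bound is therefore no better than about $9g^2T/\Omega$.

*Hyperbolic attractors and the Duffing oscillator.—* The $g^{-2}$ law does not require a designed map. Consider a classical setup driven with period $\tau$. Suppose that its stroboscopic dynamics is coded by a mixing subshift of finite type $F$ with a Gibbs measure. This holds for a mixing Axiom A attractor with its natural measure [13]. Let the signal be bounded and uniformly Hölder continuous in the symbol sequence.

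**Proposition 1.** *Suppose that, for each nonzero eigenvalue $q$, two periodic sequences with a common period accumulate phases $q\oint\delta\,dt$ that differ modulo $2\pi$. Then Eq. (3) holds with an exponentially decaying $\varphi$.*

*Proof.* Let $L$ be the normalized transfer operator of the one-sided shift. We use two facts from Chaps. 2 and 4 of Ref. [14]. First, the powers of $L$ are bounded on Hölder functions. Second, for real Hölder $u$, the operator $h\mapsto L(e^{-iu}h)$ has spectral radius below one unless $e^{iu}=e^{i\alpha}(\xi\circ F)/\xi$ for a constant $\alpha$ and a continuous unimodular $\xi$.

Write $C[q]=\langle\exp(-i\sum_bv_b\circ F^b)\rangle$, where $v_b$ is the phase gained in period $b$. For some $\beta<1$, each $v_b$ varies by $O(\beta^m)$ among sequences that agree at the positions $|i|\le m$.

We remove the dependence on the past by a version of Sinai's construction [13]. Let $v^{[k]}$ be $v$ evaluated after replacing the symbols before position $-k$ by a fixed admissible past of the symbol at $-k$. Put $v^{(0)}=v^{[0]}$ and $v^{(k)}=v^{[k]}-v^{[k-1]}$. Then $v^{(k)}\circ F^k$ is one-sided and has size $O(\beta^k)$. On cylinders of length $m$ it varies by $O(\beta^{\max(k,m-k)})=O(\beta^{(k+m)/3})$. Its norm in the Hölder space with parameter $\beta^{1/3}$ is therefore $O(\beta^{k/3})$.

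Regrouping the sum gives

$$\sum_bv_b\circ F^b=\sum_cu_c\circ F^c,\qquad u_c=\sum_{k\ge0}v_{c+k}^{(k)}\circ F^k.$$

Thus $C[q]$ is the mean of the ordered product of the operators $Le^{-iu_c}$ applied to the function $1$.

If $q(t)$ equals a constant $q$ during the periods $c,\dots,c+d$, then $u_c=\bar u_q+O(\beta^{d/3})$. Here $\bar u_0=0$, and $\bar u_q$ has the same sums over periodic orbits as the one-period phase. For $q\neq0$, the hypothesis excludes the exceptional case above, since that case gives equal phases to orbits of equal period.

We can therefore choose equivalent norms, one for each $q$, in which $Le^{-i\bar u_q}$ has norm at most some $\rho<1$ for $q\ne0$, and at most $1$ for $q=0$. The corrections $O(\beta^{d/3})$ are summable. Hence $N$ whole periods inside an interval contribute $O(\rho^N)$, and each stretch with $q=0$ contributes $O(1)$. With $k$ intervals, at most $2k$ periods contain an endpoint, and each contributes $O(1)$. Multiplying these bounds gives Eq. (3). ∎

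The quantum oscillator of Ref. [6], with $\delta=g_{qo}a^\dagger a$, is also covered once thermal damping is included.

**Proposition 2.** *Truncate the oscillator to any finite number of levels, at least two. Let its Lindblad generator $\mathcal L_t$ be periodic, with jump operators proportional to $a$ and $a^\dagger$ at positive rates. Then Eq. (3) holds, in a periodic steady state $\varrho(t)$, with an exponentially decaying $\varphi$.*

*Proof.* The echo is $\mathrm{Tr}\,R$, where $\dot R=\mathcal L_tR-iq(t)\,\delta R$ and $R(0)=\varrho(0)$. This evolution contracts the trace norm. It thus suffices to show that, at constant $q\ne0$, its one-period map has no eigenvalue of modulus one.

Otherwise the adjoint equation $-\dot Y=\mathcal L_t^\dagger Y-iqY\delta$ has a nonzero solution that is periodic up to a phase. Lindblad's dissipation identity [15] gives

$$\frac d{dt}\mathrm{Tr}(\varrho\,YY^\dagger)=\sum_\mu\mathrm{Tr}\big(\varrho\,[L_\mu,Y^\dagger]^\dagger[L_\mu,Y^\dagger]\big)\ge0,$$

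where the $L_\mu$ are the jump operators. The trace on the left is periodic, so every term on the right vanishes.

The state $\varrho$ has full rank. Indeed, for a null vector $v$, positivity forces $\langle v|\dot\varrho|v\rangle=\sum_\mu\|\varrho^{1/2}L_\mu^\dagger v\|^2=0$. The kernel is then invariant under $a$ and $a^\dagger$, and so it is trivial.

Hence $Y$ commutes with $a$ and $a^\dagger$ and is a scalar. The adjoint equation then makes $\delta$ a scalar, which is false. ∎

In Proposition 2 the decay is guaranteed by the fluctuations that accompany damping, whether or not the classical motion is chaotic. We have not computed $s$ or $\ell$ for this oscillator.

*Prospects for superconducting circuits.—* The circuit of Ref. [6] becomes the dual-rail scheme when a second qubit is attached to the same oscillator with the same dispersive coupling. Give each qubit its own zero-temperature fluctuators, with exchange couplings as in that work. The dynamics then stays in the one-excitation sector, where $r=1$ and $g^2=\int J(\omega)\,d\omega$. Equation (4) depends on the spectrum only through this total weight, and it vanishes as $g\to0$. The floor is therefore absent. Table I collects the resulting storage times.

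| Control | Worst-case storage time at error $\epsilon$ |
|---|---|
| None | $\approx\sqrt\epsilon/g$ |
| Periodic or multitone signal | $\le\frac54\sqrt{\epsilon/p}\,/g$ |
| Any setup obeying Eq. (3) | $\gtrsim\epsilon/(2\pi s\,g^2)$ |
| Doubling map | $\gtrsim0.35\,\epsilon\,\Omega/g^2$ |
| Map (12) with large $M$ | $\approx0.55\,\epsilon\,\Omega/g^2$ |
| Any control in class (a) or (b) | $\lesssim0.55\,\epsilon\,\Omega/g^2$ |

TABLE I. Leading-order storage times for weak coupling and small $\epsilon$.

As an example, take the doubling map with $\Omega/2\pi=200$ MHz and $g/2\pi=20$ kHz, so that $\ell=\pi/\Omega$. Equation (4) guarantees $\epsilon<1\%$ up to $T=34/g\approx270\ \mu$s, for every spectrum of this weight. An unprotected qubit reaches the same error after $0.8\ \mu$s when a single fluctuator is resonant. The guaranteed gain is about $340$, and it grows in proportion to $\Omega/g$.

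Three limitations should be noted. First, Eq. (6) gives no leading-order gain for a bath that is flat over the whole spectrum of the echo. Second, the two dispersive couplings must be matched. For the signal (12), couplings in the ratio $(1+\zeta):(1-\zeta)$ cause, on their own, a dephasing error of up to $\zeta^2\Omega^2\tau T$. The doubling map therefore needs $\zeta\lesssim g/\Omega$, unless the phase is recorded. Third, the optimality statement concerns error suppression at small error. Error correction and prior knowledge of the spectrum can both do better.

*Conclusion.—* We have determined the smallest worst-case error rate that error suppression of given power can achieve against an unknown bounded environment. It equals $\pi g^2/(\sqrt3\,\Omega)$, and a chaotic map attains it asymptotically. Encoding removes the decoherence caused by the chaotic setup, so the hundredfold gain of Ref. [6] is replaced by a proven gain that grows without bound in $\Omega/g$. Noise with the same echo statistics would serve equally well, but chaos supplies those statistics from a deterministic device with a periodic drive.
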